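\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\newcommand\XX{\mathcal X}
\newcommand\PP{\mathcal P}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\Prob{\mathbf P}
\newcommand\bs{\mathbf s}
\newcommand\e{\varepsilon}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\card{\operatorname{card}}
\newcommand\diam{\operatorname{diam}}

\begin{document}

\title{Boundary amenability without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed group of isometries of a proper Gromov hyperbolic space
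acts amenably on the boundary with respect to every non-atomic quasi-invariant
measure. Consequently, the boundary action is topologically amenable if and only
if all its stabilizers are amenable. No growth condition is imposed, and the
same holds for all convergence groups. This extends theorems of Adams and
Kaimanovich, and shows that the non-atomic counterexamples asked for by
Kaimanovich do not exist.

For equivalence relations with hyperbolic leaves a growth condition is
unavoidable, and we find the sharp one. In Kaimanovich's theorem that such a
relation is amenable if and only if it is elementary, bounded degree can be
replaced with the condition $\log\card B(x,r)=o(e^{ar})$ along a sequence of
radii, where $a$ is a visual parameter of the leaves. The theorem fails with
$O(e^{ar})$.
\end{abstract}

\maketitle

\section*{Introduction}

An action of a locally compact group $G$ is \emph{amenable} if the points of the
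action space can be sent to probability measures on $G$ in an approximately
equivariant way. The notion has a measure-theoretic and a topological version,
and it also makes sense for equivalence relations \cite{Zim84,ADR00}. Boundaries
of negatively curved spaces are among the main sources of amenable actions of
non-amenable groups.

Adams proved amenability of the boundary action for word hyperbolic groups
\cite{Ada94}, and then for isometry groups of exponentially bounded hyperbolic
spaces \cite{Ada96}. Kaimanovich \cite{Kai04} obtained topological amenability
for these spaces, and for groups with finite critical exponent acting on
CAT$(-1)$ spaces (see also \cite{BM96}). He showed, moreover, that a
conservative equivalence relation whose leaves are hyperbolic graphs of
uniformly bounded degree is amenable if and only if it is \emph{elementary},
that is, a finite set of boundary points can be measurably chosen on each leaf.
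Some hypothesis is needed for boundary amenability, since a non-amenable group
may fix a boundary point \cite{BM96}. The offending measure is then a point
mass, and \cite{Kai04} ends by asking for non-atomic examples.

Later work has treated relatively hyperbolic groups \cite{Oza06} and measure
preserving relations acting on bundles of hyperbolic spaces \cite{Bow18}. The
stronger property of Borel hyperfiniteness, which we do not address, has been
established for hyperbolic groups \cite{MS20,NV25}, for certain acylindrical
actions \cite{Oya24}, and in the presence of suitable tree decompositions
\cite{KM26}. For general proper hyperbolic spaces we know of no improvement on
the hypotheses of \cite{Kai04}.

\medskip

We show that non-amenable stabilizers are the only obstruction. \emph{For any
closed group of isometries of any proper hyperbolic space the boundary action is
amenable with respect to every non-atomic quasi-invariant measure, and it is
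topologically amenable if and only if all stabilizers are amenable}
(Theorem~\ref{th:main}). The result holds for arbitrary convergence groups.

There is no such unconditional statement for equivalence relations, and for them
we determine the critical rate of growth. Let $a$ be a visual parameter of the
leaves (Definition~\ref{def:visual}); every hyperbolic space has one, and for
CAT$(-1)$ spaces one can take $a=1$. \emph{A conservative hyperbolic equivalence
relation with
$$
\liminf_{r\to\infty}e^{-ar}\log\card B(x,r)=0\qquad\text{for a.e. }x
$$
is amenable if and only if it is elementary} (Theorem~\ref{th:relations}). Thus
balls may grow doubly exponentially, and no uniformity in $x$ is required. For a
group of isometries, the stabilizers are amenable under the same condition on
the growth of the space, or under the condition with $e^{-ar/2}$ on the growth
of an orbit (Theorem~\ref{th:growth}). In all three statements a finite limit in
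place of a zero limit is insufficient.

The two main results have independent proofs. For group actions we use a
\emph{reversible random walk along the orbits}. Reversibility and the
convergence property force the increments of the walk to carry only a sublinear
amount of information about its position. Resampling the position given the
increments then produces an approximately equivariant random triple of boundary
points. The passage from zero entropy to invariance is in the spirit of
\cite{Fur63,Led86,AV10}; another link between random walks and amenability of
groupoids is given in \cite{Kai05}. For equivalence relations we use a weighted
form of the sandwich lemma from \cite{Kai04} in a horospherical metric. The
bounded error in the Busemann quasi-cocycle is too large for this purpose, and
the main step is to \emph{straighten} it (Lemma~\ref{lem:straight}).

\medskip

Section~\ref{sec:geometry} constructs boundary maps under growth conditions
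(Theorem~\ref{th:maps}). Section~\ref{sec:walks}, which can be read separately,
constructs them for non-atomic measures without such conditions
(Theorem~\ref{th:walk}). In Section~\ref{sec:amenability} we deduce the
amenability theorems and give the examples which show that the growth rates are
sharp.

\section{Horospherical geometry}\label{sec:geometry}

\subsection{Hyperbolic spaces}

Throughout, $(\XX,d)$ is a non-compact proper geodesic metric space which is
\emph{hyperbolic} \cite{GH90}: for some $\delta\ge0$ the Gromov product
$(x|y)_p=\frac12[d(p,x)+d(p,y)-d(x,y)]$ satisfies
$$
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta\qquad\forall\,x,y,z,p\in\XX .
$$
Its boundary is $\partial\XX$, and $B(x,r)$ is a closed ball. Graphs are
connected and locally finite, and are regarded as complexes with edges of
length~1. We write $\PP(\cdot)$ for the space of Borel probability measures,
$\|\cdot\|$ for the total variation norm, and $m|_E$ for the restriction of a
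measure $m$ to a set $E$.

\begin{defn}\label{def:visual}
A number $a>0$ is a \emph{visual parameter} of $\XX$ if there is $A\ge1$ such
that for all $k\ge1$ and $p,x_0,\dots,x_k\in\XX$
\begin{equation}\label{eq:chain}
e^{-a(x_0|x_k)_p}\le A\sum_{i=1}^k e^{-a(x_{i-1}|x_i)_p}.
\end{equation}
\end{defn}

Every $a$ which is small enough in terms of $\delta$ is a visual parameter
\cite[Chapitre~7]{GH90}. For CAT$(-1)$ spaces \eqref{eq:chain} holds with
$a=A=1$ \cite{NS16}. The property is unaffected by a bounded additive change of
distances. We fix a visual parameter $a$.

\subsection{Height functions}

Fix $\gamma\in\partial\XX$, and define the height of $y$ above $x$ as
$$
\beta(x,y)=\limsup_{z\to\gamma}\,[d(x,z)-d(y,z)].
$$
The expression in brackets equals $2(y|z)_x-d(x,y)$, so that by hyperbolicity
its upper and lower limits differ by at most $2\delta$. Hence $\beta$ is
1-Lipschitz in each argument, and
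\begin{equation}\label{eq:beta}
|\beta(x,y)|\le d(x,y),\qquad
\beta(x,z)\le\beta(x,y)+\beta(y,z)\le\beta(x,z)+2\delta .
\end{equation}

We call $b:\XX\to\R$ a \emph{height function} if $b(y)-b(x)\le\beta(x,y)$ for
all $x,y$. By \eqref{eq:beta} such a function is 1-Lipschitz, and
\begin{equation}\label{eq:height}
\beta(x,y)-2\delta\le b(y)-b(x)\le\beta(x,y).
\end{equation}
The functions $\beta(z,\cdot)$ and $-\beta(\cdot,z)$ are height functions. The
class is closed under adding constants, and under taking averages and infima
whenever these are finite. Following the usual construction of horospherical
metrics \cite{Ham89}, \cite[Chapitre~8]{GH90}, put
$$
\varrho_b(x,y)=e^{\frac a2[d(x,y)+b(x)+b(y)]},\qquad
\rho_b(x,y)=\inf\sum_{i=1}^k\varrho_b(x_{i-1},x_i),
$$
where the infimum is over all chains $x=x_0,\dots,x_k=y$ with $k\ge1$.

\begin{lem}\label{lem:rho}
The function $\rho_b$ is symmetric and satisfies the triangle inequality. If
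$b'\le b+\eta$, then $\rho_{b'}\le e^{a\eta}\rho_b$. With $A_1=Ae^{4a\delta}$,
\begin{equation}\label{eq:rho}
A_1^{-1}\varrho_b(x,y)\le\rho_b(x,y)\le\varrho_b(x,y)\le e^{a[d(x,y)+b(x)]}.
\end{equation}
\end{lem}

\begin{proof}
Only the first inequality in \eqref{eq:rho} needs proof. Fix $o\in\XX$ and let
$p\to\gamma$. By \eqref{eq:height}, for each $x$ the difference $d(o,p)-d(x,p)$
is within $2\delta+o(1)$ of $b(x)-b(o)$. Hence $d(o,p)+b(o)-(x|y)_p$ is within
$2\delta+o(1)$ of $\frac12[d(x,y)+b(x)+b(y)]$. Now multiply \eqref{eq:chain} by
$e^{a[d(o,p)+b(o)]}$ and pass to the limit.
\end{proof}

\subsection{Tubes}

Let $m$ be a Radon measure on $\XX$. We say that a non-empty closed set
$Y\subset\XX$ is \emph{tempered}, with constants $r_0,c>0$, if
$$
\inf_{y\in Y}m(Y\cap B(y,r_0))\ge c
\quad\text{and}\quad
\sup_{y\in Y}m(Y\cap B(y,r))<\infty\quad\forall\,r>0 .
$$
This adapts \cite[Definition~1.19]{Kai04}. Since $Y$ need not be geodesic, the
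condition does not restrict its rate of growth. For $x,z\in Y$ put
$$
\theta_x(z)=\rho_{\beta(z,\cdot)}(x,z),\qquad
T_x(\theta)=\{z\in Y:\theta_x(z)<\theta\}.
$$
One may think of $T_x(\theta)$ as a tube around the ray from $x$ to $\gamma$. It
contains $x$ if $\theta>1$. If $D=d(x,x')$, then Lemma~\ref{lem:rho} and the
inequality $\beta(z,x)\le2\delta-\beta(x,z)$ give
\begin{equation}\label{eq:theta}
|\theta_x(z)-\theta_{x'}(z)|\le\rho_{\beta(z,\cdot)}(x,x')
\le e^{a[D+2\delta-\beta(x,z)]}.
\end{equation}
For positive integers $k,n$ define a function on $Y$ by
$$
w^k_{x,n}(z)=(k-\theta_x(z))_+\,\mathbf 1_{[0,n]}(\beta(x,z)).
$$

\begin{lem}\label{lem:tubes}
Let $Y$ be tempered. For all $k$ and $x,x'\in Y$
\begin{equation}\label{eq:tubes}
\sup_n\int_Y|w^k_{x,n}-w^k_{x',n}|\,dm<\infty .
\end{equation}
Moreover, one of the following holds:
\begin{itemize}
\item[(I)] there is $k$ such that $\int_Y w^k_{x,n}\,dm\to\infty$ as
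$n\to\infty$ for every $x\in Y$;
\item[(II)] $\beta(x,\cdot)$ is bounded from above on $T_x(\theta)$ for all
$x\in Y$ and $\theta>1$.
\end{itemize}
\end{lem}

\begin{proof}
Put $b=\beta(x,\cdot)$, and let $z,z'\in T_x(k)$ have $b(z),b(z')\in[t,t+1]$.
Since $b\le\beta(z,\cdot)+b(z)$, we have $\rho_b(x,z)\le ke^{a(t+1)}$, and
likewise for $z'$. By \eqref{eq:rho},
$$
e^{\frac a2d(z,z')+at}\le\varrho_b(z,z')\le2A_1ke^{a(t+1)},
$$
so that $d(z,z')$ is bounded independently of $t$. The same applies to $x'$, and
$|\beta(x',\cdot)-b|\le D$. As $Y$ is tempered, the slabs
$$
\{z\in T_x(k)\cup T_{x'}(k):t\le b(z)\le t+1\},\qquad t\in\mathbb Z,
$$
therefore have uniformly bounded measure. The two cut-offs in \eqref{eq:tubes}
differ on a number of slabs which is bounded independently of $n$. On the
remaining slabs the integrand vanishes for $t<-1$ and is $O(e^{-at})$ by
\eqref{eq:theta}. This proves \eqref{eq:tubes}.

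Suppose that (II) fails for some $x$ and $\theta$. By \eqref{eq:rho}, if
$z\in T_x(\theta)$, then $\theta_x\le A_1e^{ar_0}\theta$ on $Y\cap B(z,r_0)$.
There are infinitely many disjoint sets of this form on which $b\ge0$, each of
measure at least $c$. Hence $\int w^k_{x,n}\,dm\to\infty$ for
$k\ge A_1e^{ar_0}\theta+1$, and (I) follows from \eqref{eq:tubes}.
\end{proof}

In case (II) the tops of the tubes single out a height function which is almost
independent of $x$. A related fact for groups is that the Busemann
quasicharacter of a proper space is a homomorphism
\cite[Corollary~3.9]{CCMT15}.

\begin{lem}\label{lem:straight}
In case \textup{(II)}, for $x\in Y$ and $n\ge1$ put
$$
b_{n,x}(y)=-\frac1n\int_n^{2n}F_{x,y}(\theta)\,d\theta,\qquad
F_{x,y}(\theta)=\sup_{z\in T_x(\theta)}\beta(y,z).
$$
Then $b_{n,x}$ is a height function, and for $x,x'\in Y$ with $d(x,x')=D$
$$
\sup_{y\in\XX}|b_{n,x}(y)-b_{n,x'}(y)|\le\frac{C_1}n,\qquad
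C_1=\frac{e^{2a(D+\delta)}}a .
$$
\end{lem}

\begin{proof}
The function $b_{n,x}$ is finite by (II) and \eqref{eq:beta}, and it is an
average of infima of height functions. Fix $y$. The integral of
$|F_{x,y}-F_{x',y}|$ over $(n,2n)$ equals $\int_\R J(\ell)\,d\ell$, where
$J(\ell)$ is the length of the set of $\theta\in(n,2n)$ for which exactly one of
$F_{x,y}(\theta)$ and $F_{x',y}(\theta)$ exceeds $\ell$.

If $\ell<\beta(y,x)-D$, then $J(\ell)=0$, because the two tubes contain $x$ and
$x'$, respectively. Also $J(\ell)=0$ if the set
$H=\{z\in Y:\beta(y,z)>\ell\}$ is empty. Otherwise $F_{x,y}(\theta)>\ell$ holds
precisely when $\theta>\inf_H\theta_x$. On $H$ we have
$-\beta(x,z)\le\beta(y,x)-\ell$, so that by \eqref{eq:theta}
$$
J(\ell)\le\Bigl|\inf_H\theta_x-\inf_H\theta_{x'}\Bigr|
\le e^{a[D+2\delta+\beta(y,x)-\ell]}.
$$
Integrating over $\ell\ge\beta(y,x)-D$ gives $C_1$.
\end{proof}

\subsection{Boundary maps}

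\begin{thm}\label{th:maps}
Let $m$ be a Radon measure on $\XX$, let $Y\subset\XX$ be tempered with
constants $r_0,c$, and let $o\in\XX$. Assume one of the following:
\begin{itemize}
\item[(i)] $\liminf_{r\to\infty}e^{-ar/2}\log mB(o,r)=0$;
\item[(ii)] $\liminf_{r\to\infty}e^{-ar}\log mB(o,r)=0$, and $mB(x,r_0)\ge c$
for all $x\in\XX$.
\end{itemize}
Then there are Borel maps $\lambda_n:Y\times\partial\XX\to\PP(\XX)$, equivariant
under all isometries preserving $m$ and $Y$, such that
$\lambda_n(x,\gamma)\ll m$ and
$$
\|\lambda_n(x,\gamma)-\lambda_n(x',\gamma)\|\to0
\qquad\forall\,x,x'\in Y,\ \gamma\in\partial\XX .
$$
\end{thm}

Both growth conditions are independent of $o$. They provide only a sparse
sequence of good radii. The exponential weight in the following variant of
\cite[Lemma~1.35]{Kai04} selects these radii automatically.

\begin{lem}\label{lem:sandwich}
Let $\e,C,U,c>0$. Let $(E_u)_{u\ge0}$ and $(E'_u)_{u\ge0}$ be increasing
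families of sets of finite measure at least $c$, such that $E_u\subset E'_{u+C}$
and $E'_u\subset E_{u+C}$ for $0\le u\le U$. Put
$$
\Lambda=\int_0^Ue^{\e u}\,\frac{m|_{E_u}}{(mE_u)^2}\,du,
$$
and define $\Lambda'$ in the same way. Then
$\|\Lambda-\Lambda'\|\le4C\e(\|\Lambda\|+\|\Lambda'\|)+8C/c$.
\end{lem}

\begin{proof}
We may assume that $4C\e<1$. We may also assume that $U>2C$, since otherwise
both masses are at most $2Ce^{2C\e}/c\le4C/c$. Put $v(u)=mE_u$. For $u\le U-C$
we have $E_u\subset E'_{u+C}\subset E_{u+2C}$, so that both $\Lambda$ and
$\Lambda'$ dominate
$$
\Lambda_0=\int_0^{U-C}e^{\e u}\,\frac{m|_{E_u}}{v(u+2C)^2}\,du .
$$
Since $v(u)/v(u+2C)^2\ge2/v(u+2C)-1/v(u)$,
\begin{align*}
\|\Lambda_0\|
&\ge2e^{-2C\e}\int_{2C}^U\frac{e^{\e u}}{v(u)}\,du-\|\Lambda\|\\
&\ge2e^{-2C\e}\Bigl(\|\Lambda\|-\frac{2Ce^{2C\e}}c\Bigr)-\|\Lambda\|
\ge(1-4C\e)\|\Lambda\|-\frac{4C}c .
\end{align*}
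Thus the positive part of $\Lambda-\Lambda'$ has mass at most
$4C\e\|\Lambda\|+4C/c$. The negative part is estimated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:maps}]
For finite measures $\Lambda,\Lambda'$ and $L\ge0$ the triangle inequality gives
\begin{equation}\label{eq:normalize}
\Bigl\|\frac{\Lambda}{\max\{\|\Lambda\|,L\}}
-\frac{\Lambda'}{\max\{\|\Lambda'\|,L\}}\Bigr\|
\le\frac{2\|\Lambda-\Lambda'\|}{\max\{\|\Lambda\|,\|\Lambda'\|,L\}}
\end{equation}
whenever the denominators are positive. Fix $\gamma$. It suffices to construct
finite measures $\Theta_n(x)\ll m$, $x\in Y$, with
\begin{equation}\label{eq:goal}
\|\Theta_n(x)\|\to\infty,\qquad\sup_n\|\Theta_n(x)-\Theta_n(x')\|<\infty .
\end{equation}
Indeed, by \eqref{eq:normalize} with $L=0$ we can then take for
$\lambda_n(x,\gamma)$ the normalization of $\Theta_n(x)+m|_{B(x,r_0)}$. If (I)
holds in Lemma~\ref{lem:tubes}, we take the least such $k$ and put
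$\Theta_n(x)=w^k_{x,n}\,m|_Y$. From now on suppose that (I) fails, so that (II)
holds.

\medskip\noindent\emph{Step 1: the sets.}
Fix $L\ge1$, a point $x\in Y$, and a height function $b$ with $-L\le b(x)\le0$.
For integers $i\ge1$ put $R_i=e^{a(i+2\delta+2r_0)}$. Let $t_i=-L-r_0$ under
assumption (i), and $t_i=i$ under assumption (ii). Define
$$
N_i(y)=\rho_b(x,y)+R_i\,(t_i-b(y))_+,\qquad E_{i,u}=\{y:N_i(y)\le R_i+u\}.
$$
These sets are bounded, by \eqref{eq:rho}.

We claim that $mE_{i,0}\ge c$. Under (i) the set $E_{i,0}$ contains $B(x,r_0)$
by \eqref{eq:rho}. Under (ii) let $p$ be the point at distance
$r=i-b(x)+2\delta+r_0$ from $x$ on a geodesic ray from $x$ to $\gamma$. Then
$\beta(x,p)=r$, so that $b(p)\ge i+r_0$ by \eqref{eq:height}. For
$y\in B(p,r_0)$ we get $b(y)\ge i$ and $\rho_b(x,y)\le e^{a[r+r_0+b(x)]}=R_i$.
Hence $B(p,r_0)\subset E_{i,0}$, which proves the claim.

If $y\in E_{i,R_i}$, then $b(y)\ge t_i-2$ and $\varrho_b(x,y)\le2A_1R_i$.
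Therefore
$$
E_{i,R_i}\subset B(x,r_i),\qquad r_i=2i-t_i+L+C_0,
$$
where $C_0$ depends only on $a,A,\delta,r_0$. For fixed $L$ we have
$r_i=2i+\mathrm{const}$ under (i), and $r_i=i+\mathrm{const}$ under (ii). In
either case the growth assumption implies
\begin{equation}\label{eq:good}
\liminf_{i\to\infty}R_i^{-1}\log mB(x,r_i)=0 .
\end{equation}

\medskip\noindent\emph{Step 2: the measures.}
Put
$$
\Lambda_{L,n}(x,b)=\sum_{i:\,R_i\le n}2^{-i}\int_0^{R_i}e^{u/L}\,
\frac{m|_{E_{i,u}}}{(mE_{i,u})^2}\,du .
$$
The $i$-th term has mass at least $2^{-i}e^{(R_i-1)/L}/mB(x,r_i)$. By
\eqref{eq:good}, for fixed $L$ and $x$,
\begin{equation}\label{eq:mass}
\|\Lambda_{L,n}(x,b)\|\to\infty\quad\text{as }n\to\infty,\text{ uniformly in }b.
\end{equation}

Let $x'\in Y$, and let $D$ and $C_1$ be as in Lemma~\ref{lem:straight}. Suppose
that $n\ge aC_1$, and that $b'$ is a height function with $-L\le b'(x')\le0$ and
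$|b-b'|\le C_1/n$. Primes will mark the objects associated with $(x',b')$. If
$R_i\le n$ and $N_i(y)\le2R_i$, then Lemma~\ref{lem:rho} and the inequality
$e^{aC_1/n}\le1+2aC_1/n$ give
\begin{align*}
N'_i(y)&\le\rho_{b'}(x',x)+e^{aC_1/n}\rho_b(x,y)+R_i(t_i-b(y))_++C_1\\
&\le N_i(y)+C_2,\qquad\text{where }C_2=e^{aD}+(4a+1)C_1 .
\end{align*}
The same holds with the two pairs interchanged. We apply
Lemma~\ref{lem:sandwich} with $C=C_2$, $U=R_i$, $\e=1/L$, and sum over $i$:
$$
\|\Lambda_{L,n}-\Lambda'_{L,n}\|
\le\frac{4C_2}L\bigl(\|\Lambda_{L,n}\|+\|\Lambda'_{L,n}\|\bigr)+\frac{8C_2}c .
$$
By \eqref{eq:normalize} the measures
$\widehat\Lambda_{L,n}=\Lambda_{L,n}/\max\{\|\Lambda_{L,n}\|,L\}$ satisfy
\begin{equation}\label{eq:close}
\|\widehat\Lambda_{L,n}(x,b)-\widehat\Lambda_{L,n}(x',b')\|
\le\frac{16C_2(1+1/c)}L .
\end{equation}

\medskip\noindent\emph{Step 3: averaging over heights.}
With $b_{n,x}$ as in Lemma~\ref{lem:straight}, put
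$$
\Theta_{L,n}(x)=\frac1L\int_{b_{n,x}(x)}^{b_{n,x}(x)+L}
\widehat\Lambda_{L,n}(x,b_{n,x}-\sigma)\,d\sigma .
$$
The intervals of integration for $x$ and $x'$ differ by a shift of at most
$D+C_1$. On their intersection \eqref{eq:close} applies, and the integrands have
mass at most 1 everywhere. Hence for $n\ge aC_1$
$$
\|\Theta_{L,n}(x)-\Theta_{L,n}(x')\|\le\frac{16C_2(1+1/c)+2(D+C_1)}L .
$$
The numerator depends on neither $L$ nor $n$. By \eqref{eq:mass}, for fixed $L$
and $x$ the measure $\Theta_{L,n}(x)$ has mass 1 for all large $n$. Thus
$\Theta_n(x)=\sum_{j=1}^n\Theta_{2^j,n}(x)$ satisfies \eqref{eq:goal}.

No choices were made in the definition of $\lambda_n$, so it is equivariant. By
continuity, all suprema and infima in the definition can be taken over countable
dense sets, so it is Borel.
\end{proof}

\section{Random walks along the orbits}\label{sec:walks}

\subsection{Convergence actions}

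In this Section $G$ is a second countable locally compact group acting
continuously on a Polish space $Z$ with a fixed compatible metric. We write $dg$
for a left Haar measure, and fix a symmetric probability measure $\varphi$ on
$G$ equivalent to it.

\begin{defn}\label{def:convergence}
The action is a \emph{convergence action} if for every $\e>0$ there is a compact
set $K_\e\subset G$ such that for each $g\notin K_\e$ one can write $Z=U\cup V$
with $U,V$ Borel, $\diam U\le\e$ and $\diam gV\le\e$.
\end{defn}

Convergence groups on compact metrizable spaces in the usual sense \cite{Bow99}
have this property: take for $U$ a small ball around the repelling point. We
recall why boundary actions have it.

\begin{prop}\label{pr:convergence}
A closed subgroup $G\subset\Iso(\XX)$ acts on $\partial\XX$ by a convergence
action.
\end{prop}

\begin{proof}
Fix $o\in\XX$ and a visual metric on $\partial\XX$ based at $o$. For $g\in G$
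put $t=d(o,go)/2$. Every $x\in\XX$ satisfies $(x|g^{-1}o)_o+(gx|go)_o=2t$. Hence
$\XX$ is covered by the sets $\XX_1=\{x:(x|g^{-1}o)_o\ge t\}$ and
$\XX_2=\{x:(gx|go)_o\ge t\}$. Any two points of $\XX_1$, or of $g\XX_2$, have
Gromov product at least $t-\delta$ at $o$. Let $U$ and $V$ be the sets of
accumulation points of $\XX_1$ and $\XX_2$ in $\partial\XX$. Then $U$ and $gV$
have diameter $O(e^{-at})$, and $t\to\infty$ as $g$ leaves compact sets.
\end{proof}

Let $Z^{(3)}$ be the space of ordered triples of distinct points of $Z$. The
next lemma is the familiar construction of the centre of an ideal triangle.

\begin{lem}\label{lem:triples}
For a convergence action there is an equivariant Borel map $Z^{(3)}\to\PP(G)$
whose values are absolutely continuous.
\end{lem}

\begin{proof}
For $\tau\in Z^{(3)}$ let $O_j(\tau)$ be the open set of those $g$ for which the
points of $g^{-1}\tau$ are pairwise more than $1/j$ apart. Then
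$O_j(g\tau)=gO_j(\tau)$. If $g_1,g_2\in O_j(\tau)$, then $g_2^{-1}g_1$ maps one
such separated triple to another. Among three points two lie in the same member
of any cover $Z=U\cup V$, so that $g_2^{-1}g_1\in K_{1/j}$. Thus $O_j(\tau)$ is
relatively compact. Send $\tau$ to the normalized Haar measure on the first
non-empty set $O_j(\tau)$.
\end{proof}

\begin{thm}\label{th:walk}
For a convergence action and any non-atomic quasi-invariant measure
$\mu\in\PP(Z)$ there are measurable maps $\lambda_n:Z\to\PP(G)$ with absolutely
continuous values such that
\begin{equation}\label{eq:reiter}
\|\lambda_n(gz)-g\lambda_n(z)\|\to0\quad\text{in measure on }
(Z\times G,\mu\otimes\varphi).
\end{equation}
\end{thm}

The proof occupies the rest of the Section. We use mutual information
$I(\,\cdot\,;\,\cdot\,|\,\cdot\,)$ with natural logarithms, its monotonicity and
chain rule, and Pinsker's inequality $\|P-Q\|^2\le2H(P|Q)$, where $H$ denotes
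relative entropy; see \cite{Gra11}.

\subsection{Reversible walks}

By a \emph{reversible walk} we mean a quasi-invariant measure $\mu\in\PP(Z)$
together with a positive Borel function $q$ on $Z\times G$ such that:
\begin{itemize}
\item[(a)] $\int q(z,s)\,d\varphi(s)=1$ for all $z$;
\item[(b)] the measure $M=q\,(\mu\otimes\varphi)$ is preserved by the involution
$\iota(z,s)=(sz,s^{-1})$;
\item[(c)] $\int\log q\,dM<\infty$.
\end{itemize}

Every quasi-invariant measure class contains a reversible walk. Indeed, let
$\mu_0$ be a probability measure in the class. The involution $\iota$ preserves
the class of $\mu_0\otimes\varphi$. The minimum of this measure and its image is
$\iota$-invariant, and has a density $f$ with $0<f\le1$. Put
$k(z)=\int f(z,s)\,d\varphi(s)$ and $q=f/k$, and let $\mu$ be the normalization
of $k\mu_0$. Then (a) and (b) hold. So does (c), because $q\le1/k$ and
$k\log(1/k)$ is bounded.

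A set $Z_0\subset Z$ will be called \emph{invariant} if
$\mathbf 1_{Z_0}(sz)=\mathbf 1_{Z_0}(z)$ for $M$-a.e.\ $(z,s)$. Then $sZ_0=Z_0$
mod~0 for every $s$, since such elements $s$ form a conull subgroup. If
$\mu Z_0>0$, the normalized restriction of $\mu$ to $Z_0$ together with the same
function $q$ is again a reversible walk.

A reversible walk determines a stationary Markov process
$(z_n,s_n)_{n\in\mathbb Z}$. Each $z_n$ has law $\mu$. Given the process up to
time $n$, the increment $s_{n+1}$ has law $q(z_n,\cdot)\varphi$, and
$z_{n+1}=s_{n+1}z_n$. Put $\bs_n=(s_1,\dots,s_n)$ and $g_n=s_n\cdots s_1$, so
that $z_n=g_nz_0$. By (b),
\begin{equation}\label{eq:reversal}
(z_0,s_1,\dots,s_n)\quad\text{and}\quad(z_n,s_n^{-1},\dots,s_1^{-1})
\quad\text{have the same law.}
\end{equation}

Let $\nu_n$ be the conditional law of $z_0$ given $s_{-n+1},\dots,s_0$, and let
$\nu$ be its conditional law given all $s_k$ with $k\le0$. By martingale
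convergence $\nu_n\to\nu$ weakly almost surely. Put
$$
I_n=I(z_0;\bs_n),\qquad
\bar q_n(s)=\int q(z,s)\,d\nu_n(z),\qquad
\bar q(s)=\int q(z,s)\,d\nu(z).
$$

\begin{lem}\label{lem:entropy}
The random variable $\log[q(z_0,s_1)/\bar q(s_1)]$ is integrable, and
$$
h:=\lim_{n\to\infty}\frac{I_n}n=\E\log\frac{q(z_0,s_1)}{\bar q(s_1)} .
$$
\end{lem}

\begin{proof}
Given $\bs_n$, the points $z_0$ and $z_n$ determine each other. The chain rule,
stationarity and the Markov property therefore give
$$
I_{n+1}-I_n=I(z_n;s_{n+1}\,|\,\bs_n)=\E\log q(z_0,s_1)-\E\log\bar q_n(s_1).
$$
The last term equals $\int\E[\bar q_n(s)\log\bar q_n(s)]\,d\varphi(s)$. For
a.e.\ $s$ the sequence $\bar q_n(s)$ is a martingale closed by $q(z_0,s)$, and
it converges to $\bar q(s)$. The function $t\log t$ is convex and bounded from
below. By Jensen's inequality and Fatou's lemma the last term thus increases to
$\E\log\bar q(s_1)$, which is at most $\E\log q(z_0,s_1)<\infty$. The lower
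bound on $t\log t$ also shows that the negative parts of $\log q(z_0,s_1)$ and
$\log\bar q(s_1)$ are integrable.
\end{proof}

\subsection{Vanishing of the entropy}

We say that the walk \emph{escapes} if
$\frac1n\sum_{k<n}\Prob(g_k\in K)\to0$ for every compact $K\subset G$.

\begin{lem}\label{lem:recurrent}
If the walk does not escape, then there are an invariant set $Z_0$ of positive
measure and a measurable map $\lambda:Z_0\to\PP(G)$ with absolutely continuous
values such that $\lambda(sz)=s\lambda(z)$ a.e.
\end{lem}

\begin{proof}
On the real space $L^2(Z\times G,\mu\otimes dg)$ consider the operator
$$
PF(z,g)=\int F(sz,sg)\,q(z,s)\,d\varphi(s).
$$
Under $M\otimes dg$ both $(z,g)$ and $(sz,sg)$ are distributed according to
$\mu\otimes dg$. Hence $P$ is a contraction, and
$$
\langle F-PF,F\rangle=\frac12\int|F(sz,sg)-F(z,g)|^2\,dM\,dg .
$$
If $W$ is a compact neighbourhood of the identity, of Haar measure $|W|$, then
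$$
\langle P^k\mathbf 1_{Z\times KW},\mathbf 1_{Z\times W}\rangle
\ge|W|\,\Prob(g_k\in K).
$$
By the mean ergodic theorem, if the walk does not escape, $P$ has a fixed vector
$F\ne0$. Then $F(sz,sg)=F(z,g)$ a.e. Take $Z_0=\{z:\int F(z,g)^2\,dg>0\}$, and
let $\lambda(z)$ be the normalization of $F(z,g)^2\,dg$.
\end{proof}

\begin{prop}\label{pr:zero}
If a reversible walk of a convergence action escapes, then its restriction to
some invariant set of positive measure has $h=0$.
\end{prop}

\begin{proof}
We first show that $\nu$ has atoms with positive probability. Let $\nu_n^+$ be
the conditional law of $z_0$ given $\bs_n$. Then $g_n\nu_n^+$ is the conditional
law of $z_n$ given $\bs_n$. By stationarity this random measure has the same
distribution as $\nu_n$, and by \eqref{eq:reversal} so does $\nu_n^+$.

Let $\Delta_\e\subset Z\times Z$ be the closed set of pairs at distance at most
$\e$. If $g_n\notin K_\e$ and $U,V$ are as in Definition~\ref{def:convergence},
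then $\nu_n^+(U)+(g_n\nu_n^+)(g_nV)\ge1$. Consequently
$$
(\nu_n^+)^{\otimes2}(\Delta_\e)+(g_n\nu_n^+)^{\otimes2}(\Delta_\e)\ge\tfrac12 .
$$
Taking expectations, we obtain
$\E\,\nu_n^{\otimes2}(\Delta_\e)\ge\frac14\Prob(g_n\notin K_\e)$. Since the walk
escapes, the upper limit of the right-hand side is $\frac14$. Weak convergence
and Fatou's lemma give $\E\,\nu^{\otimes2}(\Delta_\e)\ge\frac14$. Put
$w=\nu(\{z_0\})$. Letting $\e\to0$ we find that
$$
\E\,w=\E\,\nu^{\otimes2}(\Delta_0)\ge\tfrac14 .
$$

Let $S$ be the time shift. By the Bayes formula the conditional law of $z_0$
given $(s_k)_{k\le1}$ has density $q(\cdot,s_1)/\bar q(s_1)$ with respect to
$\nu$. As $z_1=s_1z_0$, it follows that
\begin{equation}\label{eq:coboundary}
w\circ S=w\cdot\frac{q(z_0,s_1)}{\bar q(s_1)} .
\end{equation}
Thus the event $\{w>0\}$ is shift invariant. An invariant event is measurable
mod~0 with respect to both the past and the future, which are conditionally
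independent given $z_0$. Hence $\{w>0\}=\{z_0\in Z_0\}$ for an invariant set
$Z_0$ of positive measure.

Restricting the walk to $Z_0$ replaces $\nu$ with its normalized restriction to
$Z_0$. For the restricted walk, therefore, $w>0$ almost surely. By
\eqref{eq:coboundary} and Lemma~\ref{lem:entropy} the function
$\log w\circ S-\log w$ is integrable with mean $h$. Its ergodic averages
$\frac1n(\log w\circ S^n-\log w)$ converge in $L^1$ by the ergodic theorem, and
they tend to 0 in probability by stationarity. Hence $h=0$.
\end{proof}

\subsection{Approximately equivariant triples}

\begin{prop}\label{pr:resample}
If $\mu$ is non-atomic, then for every $n$ there is a measurable map
$\kappa:Z\to\PP(Z^{(3)})$ such that
$$
\int\|\kappa(sz)-s\kappa(z)\|\,dM(z,s)\le\frac2n+2\sqrt{\frac{6I_n}n}.
$$
\end{prop}

\begin{proof}
Choose $z'_0,z''_0$ so that, given $\bs_n$, the points $z_0,z'_0,z''_0$ are
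independent with law $\nu_n^+$. The measure $\nu_n^+$ is absolutely continuous
with respect to $\mu$, so $\tau_0=(z_0,z'_0,z''_0)$ belongs to $Z^{(3)}$ almost
surely. Conditional independence gives
$$
I(\tau_0;\bs_n)\le\E\,H\bigl((\nu_n^+)^{\otimes3}\,\big|\,\mu^{\otimes3}\bigr)
=3I_n .
$$
Put $\tau_k=g_k\tau_0$; the first point of this triple is $z_k$. For
$0\le k<n$ let
$$
J_k^+=I(s_{k+1};\tau_k\,|\,z_k),\qquad
J_k^-=I(s_{k+1};\tau_{k+1}\,|\,z_{k+1}).
$$
Given $z_k$, the increment $s_{k+1}$ is independent of $\bs_k$. Therefore
$$
J_k^+\le I(s_{k+1};\tau_k,\bs_k\,|\,z_k)
=I(s_{k+1};\tau_0\,|\,z_0,\bs_k)\le I(s_{k+1};\tau_0\,|\,\bs_k),
$$
where the last inequality holds because $z_0$ is a function of $\tau_0$. By the
chain rule $\sum_kJ_k^+\le I(\tau_0;\bs_n)\le3I_n$. Given $\bs_n$, the triple
$\tau_n$ consists of independent samples from the conditional law of $z_n$.
Hence \eqref{eq:reversal} remains true with $\tau_0,\tau_n$ in place of
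$z_0,z_n$, and so $\sum_kJ_k^-\le3I_n$ as well.

Let $\kappa_k(z)$ be the law of $\tau_k$ given $z_k=z$, and let $\kappa_k(z,s)$
be its law given $z_k=z$ and $s_{k+1}=s$. The law of $\tau_{k+1}$ given
$z_{k+1}=sz$ and $s_{k+1}=s$ is then $s\kappa_k(z,s)$. Thus
$$
J_k^+=\int H\bigl(\kappa_k(z,s)\,\big|\,\kappa_k(z)\bigr)\,dM,\qquad
J_k^-=\int H\bigl(s\kappa_k(z,s)\,\big|\,\kappa_{k+1}(sz)\bigr)\,dM .
$$
By Pinsker's inequality
$$
\int\|\kappa_{k+1}(sz)-s\kappa_k(z)\|\,dM\le\sqrt{2J_k^+}+\sqrt{2J_k^-}.
$$
Now take $\kappa=\frac1n\sum_{k<n}\kappa_k$ and apply the Cauchy--Schwarz
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:walk}]
Call an invariant set \emph{good} if maps satisfying \eqref{eq:reiter} exist for
the restriction of $\mu$ to it. A countable disjoint union of good sets is good.
By exhaustion it is enough to show that every non-atomic quasi-invariant measure
admits a good set of positive measure.

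Choose a reversible walk in the given measure class. If it does not escape,
apply Lemma~\ref{lem:recurrent}. If it escapes, then by
Proposition~\ref{pr:zero} we may restrict it so that $I_n/n\to0$. Integrate the
map from Lemma~\ref{lem:triples} against the measures $\kappa(z)$ from
Proposition~\ref{pr:resample}. This operation commutes with $G$ and does not
increase total variation distances. We obtain maps $\lambda_n$ with
$\int\|\lambda_n(sz)-s\lambda_n(z)\|\,dM\to0$. Since $M$ is equivalent to
$\mu\otimes\varphi$, this gives \eqref{eq:reiter}.
\end{proof}

\section{Amenability}\label{sec:amenability}

\subsection{Group actions}

Let $G$ be a second countable locally compact group. Its action on a standard
space with a quasi-invariant measure is \emph{amenable} if there are maps
$\lambda_n$ as in Theorem~\ref{th:walk}. This is equivalent to Zimmer's fixed
point definition \cite{AEG94}, \cite[Chapters~3 and~4]{ADR00}. A continuous
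action on a compact space $Z$ is \emph{topologically amenable} if the maps
$\lambda_n$ can be chosen continuous, with convergence uniform on compact
subsets of $Z\times G$. We use two known facts.
\begin{itemize}
\item[(A1)] For a closed subgroup $H$, the action of $G$ on $G/H$ with its
quasi-invariant measure class is amenable if and only if $H$ is amenable
\cite[Section~4.3]{Zim84}.
\item[(A2)] A continuous action of $G$ on a compact metrizable space is
topologically amenable if and only if it is amenable with respect to every
quasi-invariant probability measure. This is due to Buss, Echterhoff and Willett
\cite{BEW24} together with Bearden and Crann \cite[Corollary~4.14]{BC22}; for
discrete groups see \cite{ADR00}.
\end{itemize}

\begin{thm}\label{th:main}
Let $G$ be a closed group of isometries of a proper hyperbolic space $\XX$, and
let $Z=\partial\XX$. More generally, let $G$ be a second countable locally
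compact group with a convergence action on a compact metrizable space $Z$.
\begin{itemize}
\item[(i)] The action is amenable with respect to a quasi-invariant probability
measure $\mu$ if and only if the stabilizers of all atoms of $\mu$ are amenable.
In particular, it is amenable whenever $\mu$ is non-atomic.
\item[(ii)] The action is topologically amenable if and only if the stabilizers
of all points of $Z$ are amenable.
\item[(iii)] Every non-amenable stabilizer is open in $G$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{pr:convergence} it suffices to treat convergence actions.
The atoms of $\mu$ form a countable $G$-invariant set. The action on its
complement is amenable by Theorem~\ref{th:walk}, and (A1) applies to each orbit
of atoms. This proves (i).

Every orbit carries a quasi-invariant probability measure, namely the image of
$\varphi$. Hence (ii) follows from (i), (A1) and (A2).

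If the stabilizer of $z$ is not open, it has Haar measure zero. The
quasi-invariant measure on $Gz$ is then non-atomic, and the stabilizer is
amenable by (i) and (A1).
\end{proof}

\begin{cor}
Let a countable group $G$ have a convergence action on a non-empty compact
metrizable space. Its orbit equivalence relation is hyperfinite with respect to
every quasi-invariant measure. If all stabilizers are amenable, then $G$ is
exact.
\end{cor}

\begin{proof}
The orbit relation of an amenable action is amenable \cite{AEG94}, hence
hyperfinite \cite{CFW81}. On the atomic part hyperfiniteness is trivial. A
countable group is exact if it has a topologically amenable action on a
non-empty compact space; see \cite{Oza06}.
\end{proof}

The description of amenable actions of word hyperbolic groups in
\cite[Theorem~3.14]{Kai04} extends as well, by the same argument.

\begin{cor}
Let $G$ and $Z\ne\varnothing$ be as in Theorem~\ref{th:main}, with all
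stabilizers amenable. An ergodic non-singular action of $G$ is amenable if and
only if it admits a measurable equivariant map to $Z$, to the space of two-point
subsets of $Z$, or to $\PP(G)$.
\end{cor}

\begin{proof}
The fixed point property gives an equivariant map from an amenable $G$-space to
$\PP(Z)$. By ergodicity the supports of the resulting measures almost all have
one point, or two points, or at least three points. In the last case their cubes
give positive mass to $Z^{(3)}$, and Lemma~\ref{lem:triples} yields a map to
$\PP(G)$. Conversely, a map to $\PP(G)$ gives amenability directly. In the other
two cases compose with the maps provided by Theorem~\ref{th:main}(ii), averaging
over the two points if necessary.
\end{proof}

\subsection{Growth conditions}

For $\e>0$ let $P_\e(r)$ be the largest cardinality of a subset of $B(o,r)$ with
pairwise distances at least $\e$. For a closed subgroup $G\subset\Iso(\XX)$ let
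$V_G(r)$ be the left Haar measure of $\{g\in G:d(o,go)\le r\}$.

\begin{thm}\label{th:growth}
Let $a$ be a visual parameter of $\XX$, and let $G\subset\Iso(\XX)$ be closed.
Suppose that
$$
\liminf_{r\to\infty}e^{-ar/2}\log V_G(r)=0,\quad\text{or}\quad
\liminf_{r\to\infty}e^{-ar}\log P_\e(r)=0\ \text{ for some }\e>0 .
$$
Then the action of $G$ on $\partial\XX$ is topologically amenable.
\end{thm}

\begin{proof}
Put $Y=Go$. Under the first assumption let $m$ be the image of the Haar measure
on $Y$. Then $Y$ is tempered, and condition (i) of Theorem~\ref{th:maps} holds.

Under the second assumption we use the measure from
\cite[Proposition~1.24]{Kai04}. Take a maximal family of $G$-orbits $O_i$ at
pairwise distances at least $\e$ which includes $Y$. Let $m_i$ be the invariant
measure on $O_i$ with $m_iB(x,\e)=1$ for $x\in O_i$, and put $m=\sum m_i$. By
maximality $mB(x,2\e)\ge1$ for all $x\in\XX$. At most $P_\e(r)$ of the orbits
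meet $B(o,r)$. Each intersection is covered by at most $P_\e(r)$ balls of radius
$\e$ centred on the orbit. Hence $mB(o,r)\le P_\e(r)^2$. Again $Y$ is tempered,
and condition (ii) holds.

Let $H$ be the stabilizer in $G$ of a point $\gamma\in\partial\XX$. In both cases
Theorem~\ref{th:maps} gives, for every $g\in H$,
$$
\|g\lambda_n(o,\gamma)-\lambda_n(o,\gamma)\|
=\|\lambda_n(go,\gamma)-\lambda_n(o,\gamma)\|\to0 .
$$
Sending $x\in\XX$ to the normalized Haar measure on
$\{g\in H:d(x,go)<d(x,Ho)+1\}$ is an $H$-equivariant Borel map $\XX\to\PP(H)$.
It carries the measures $\lambda_n(o,\gamma)$ to an approximately invariant
sequence on $H$. Thus $H$ is amenable, and Theorem~\ref{th:main} applies.
\end{proof}

A finite critical exponent makes $V_G$ at most exponential, and exponential
boundedness of $\XX$ does the same for some $P_\e$. So Theorem~\ref{th:growth}
contains both boundary amenability theorems of \cite{Kai04}, and removes the
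CAT$(-1)$ assumption used in the proof of the second.

\subsection{Equivalence relations}

We use the terminology of \cite[Section~2]{Kai04}. Let $R$ be a countable Borel
equivalence relation on a standard space $(X,\mu)$ with a quasi-invariant
probability measure. It is \emph{hyperbolic} if it is given a measurable graph
structure in which almost every class $[x]$ is a hyperbolic graph. It is
\emph{elementary} if a non-empty finite set $A[x]\subset\partial[x]$ can be
assigned measurably to almost every class. It is \emph{conservative} if no
saturated set of positive measure has a measurable transversal. Finally, it is
\emph{amenable} if there are probability measures $\lambda_n(x)$ on $[x]$,
measurable in $x$, with $\|\lambda_n(x)-\lambda_n(x')\|\to0$ for almost all
equivalent pairs.

\begin{thm}\label{th:relations}
Let $R$ be a conservative hyperbolic equivalence relation, and let $a$ be a
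visual parameter of almost every leaf. Suppose that the numbers of vertices in
the leafwise balls satisfy
\begin{equation}\label{eq:relations}
\liminf_{r\to\infty}e^{-ar}\log\card B(x,r)=0\qquad\text{for a.e. }x .
\end{equation}
Then $R$ is amenable if and only if it is elementary.
\end{thm}

\begin{proof}
An amenable conservative hyperbolic relation with locally finite leaves is
elementary. This is \cite[Theorem~2.20]{Kai04} combined with the fixed point
property, as in the first half of the proof of \cite[Theorem~3.4]{Kai04}, where
no bound on the degrees is used.

Suppose that $R$ is elementary. For each integer $r\ge1$ choose $V(r)\ge1$ with
$\mu\{x:\card B(x,r)>V(r)\}\le2^{-r}$. By the Borel--Cantelli lemma the least
integer $k(x)$ such that $\card B(x,r)\le k(x)V(r)$ for all $r$ is finite almost
everywhere. Let $Y$ be the measurable set of points at which $k$ attains its
minimum over the leaf. In almost every leaf, $Y\cap[x]$ is non-empty and
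tempered for the counting measure on the vertices, with $r_0=c=1$. By
\eqref{eq:relations}, condition (ii) of Theorem~\ref{th:maps} holds.

Enumerate the classes measurably as $[x]=\{\alpha_j(x):j\ge1\}$, and let
$\pi(x)$ be the first $\alpha_j(x)$ which lies in $Y$. Apply
Theorem~\ref{th:maps} in each leaf, with $\delta$ its least hyperbolicity
constant, and put
$$
\lambda_n(x)=\frac1{\card A[x]}\sum_{\gamma\in A[x]}\lambda_n(\pi(x),\gamma).
$$
These are probability measures on the vertices, and
$\|\lambda_n(x)-\lambda_n(x')\|\to0$ for equivalent $x,x'$.

It remains to check measurability. Encode $\gamma\in\partial[x]$ by the sequence
of its visual distances, based at $x$, to the points $\alpha_j(x)$.
Measurability of $A[x]$ means that the uniform measure on the corresponding
finite set of sequences depends measurably on $x$
\cite[Section~2.2]{Kai04}. The measure $\lambda_n(\pi(x),\gamma)$ is obtained by
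countable operations and integrations from the code of $\gamma$, the distances
$d(\alpha_i(x),\alpha_j(x))$ and the values $\mathbf 1_Y(\alpha_j(x))$. It is
therefore a Borel function of these data.
\end{proof}

\begin{cor}
A conservative hyperbolic equivalence relation such that
$\liminf_{r\to\infty}\frac1r\log\log\card B(x,r)=0$ almost everywhere is
amenable if and only if it is elementary.
\end{cor}

\begin{proof}
Condition \eqref{eq:relations} holds for every $a>0$. Split $X$ into countably
many saturated sets on which the hyperbolicity constant is bounded, and apply
Theorem~\ref{th:relations} to each.
\end{proof}

\subsection{Sharpness of the growth conditions}

In none of the three growth conditions can the vanishing of the lower limit be
replaced with finiteness of the upper limit. Let $F$ be the free group of rank
two, with word length $|\cdot|$ and Cayley tree $(T,d_T)$.

\begin{ex}\label{ex:space}
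Let $\XX=\R\times T$ be the hyperbolization of $T$ from
\cite[Proposition~3.20]{Kai04}, a variant of an example in \cite{BM96}. It is a
proper CAT$(-1)$ space, so that $a=1$ is a visual parameter, and
\begin{equation}\label{eq:cosh}
\cosh d\bigl((t,y),(t',y')\bigr)
=1+\frac{d_T(y,y')^2+(e^t-e^{t'})^2}{2e^{t+t'}} .
\end{equation}
The group $F$ acts properly and fixes the common endpoint of the upward vertical
rays. Hence its boundary action is not topologically amenable.

For $o=(0,1_F)$ we have $d(o,go)\le r$ if and only if $|g|\le2\sinh(r/2)$. Thus
$e^{-r/2}\log V_F(r)\to\log3$. The ball $B(o,r)$ is contained in the product of
$[-r,r]$ and the ball of radius $\sinh r$ in $T$. On this product, horizontal
lengths are stretched by a factor of at most $e^r$. Hence
$\log P_\e(r)=O(e^r)$ for every $\e>0$.
\end{ex}

\begin{ex}
Take a free ergodic action of $F$ preserving a probability measure $\mu_0$ on
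$X_0$. Put $X=X_0\times\{0,1,2,\dots\}$, with the measure $2^{-k-1}\mu_0$ on
level $k$. Join $(x,k)$ to $(x,k+1)$, and to $(gx,k)$ whenever $0<|g|\le2^k$.
The leaves are the combinatorial horoballs \cite{GM08} over $T$. Identifying a
leaf with $F\times\{0,1,2,\dots\}$, we have
\begin{equation}\label{eq:horoball}
d\bigl((g,k),(g',k')\bigr)
=2\log_2\max\{d_T(g,g'),2^k,2^{k'}\}-k-k'+O(1).
\end{equation}
For the upper bound, ascend until one horizontal edge suffices, and then
descend. For the lower bound, a path with top level $\ell$ and $p$ horizontal
edges has length at least $2\ell-k-k'+p$, and $p2^\ell\ge d_T(g,g')$.

By \eqref{eq:cosh} and \eqref{eq:horoball}, the map $(g,k)\mapsto(k\log2,g)$
into the space of Example~\ref{ex:space} multiplies distances by $\log2$ up to a
bounded additive error. So the leaves are hyperbolic, with visual parameter
$a=\log2$. By \eqref{eq:horoball}, the ball of radius $r$ around $(g,k)$ lies
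over a ball of radius $O(2^{r+k})$ in $T$. Hence $\log\card B(x,r)=O(e^{ar})$
for every $x$.

The relation is conservative. It is elementary, since all vertical rays in a
leaf have the same endpoint. It is not amenable, because its restriction to
level 0 is the orbit relation of a free action of $F$ with an invariant
probability measure.
\end{ex}

\begin{thebibliography}{CCMT15}

\bibitem[Ada94]{Ada94}
S.~Adams, \emph{Boundary amenability for word hyperbolic groups and an
application to smooth dynamics of simple groups}, Topology \textbf{33} (1994).

\bibitem[Ada96]{Ada96}
S.~Adams, \emph{Reduction of cocycles with hyperbolic targets}, Ergodic Theory
Dynam. Systems \textbf{16} (1996).

\bibitem[AEG94]{AEG94}
S.~Adams, G.~A. Elliott and T.~Giordano, \emph{Amenable actions of groups},
Trans. Amer. Math. Soc. \textbf{344} (1994).

\bibitem[ADR00]{ADR00}
C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monogr.
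Enseign. Math. \textbf{36}, Geneva, 2000.

\bibitem[AV10]{AV10}
A.~Avila and M.~Viana, \emph{Extremal Lyapunov exponents: an invariance
principle and applications}, Invent. Math. \textbf{181} (2010).

\bibitem[BC22]{BC22}
A.~Bearden and J.~Crann, \emph{Amenable dynamical systems over locally compact
groups}, Ergodic Theory Dynam. Systems \textbf{42} (2022).

\bibitem[Bow99]{Bow99}
B.~H. Bowditch, \emph{Convergence groups and configuration spaces}, Geometric
group theory down under, de Gruyter, 1999.

\bibitem[Bow18]{Bow18}
L.~Bowen, \emph{Equivalence relations that act on bundles of hyperbolic spaces},
Ergodic Theory Dynam. Systems \textbf{38} (2018).

\bibitem[BM96]{BM96}
M.~Burger and S.~Mozes, \emph{CAT$(-1)$-spaces, divergence groups and their
commensurators}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[BEW24]{BEW24}
A.~Buss, S.~Echterhoff and R.~Willett, \emph{Amenability and weak containment
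for actions of locally compact groups on $C^*$-algebras}, Mem. Amer. Math. Soc.
\textbf{301} (2024); arXiv:2003.03469.

\bibitem[CCMT15]{CCMT15}
P.-E. Caprace, Y.~Cornulier, N.~Monod and R.~Tessera, \emph{Amenable hyperbolic
groups}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem[CFW81]{CFW81}
A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is
generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1}
(1981).

\bibitem[Fur63]{Fur63}
H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc.
\textbf{108} (1963).

\bibitem[GH90]{GH90}
\'E.~Ghys and P.~de~la Harpe (eds.), \emph{Sur les groupes hyperboliques
d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem[Gra11]{Gra11}
R.~M. Gray, \emph{Entropy and information theory}, 2nd ed., Springer, 2011.

\bibitem[GM08]{GM08}
D.~Groves and J.~F. Manning, \emph{Dehn filling in relatively hyperbolic
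groups}, Israel J. Math. \textbf{168} (2008).

\bibitem[Ham89]{Ham89}
U.~Hamenst\"adt, \emph{A new description of the Bowen--Margulis measure},
Ergodic Theory Dynam. Systems \textbf{9} (1989).

\bibitem[Kai04]{Kai04}
V.~A. Kaimanovich, \emph{Boundary amenability of hyperbolic spaces}, Discrete
geometric analysis, Contemp. Math. \textbf{347} (2004); arXiv:math/0402353.

\bibitem[Kai05]{Kai05}
V.~A. Kaimanovich, \emph{Amenability and the Liouville property}, Israel J.
Math. \textbf{149} (2005).

\bibitem[KM26]{KM26}
C.~Karpinski and B.~Miraftab, \emph{Hyperfiniteness of boundary actions via tree
decompositions}, arXiv:2608.14748.

\bibitem[Led86]{Led86}
F.~Ledrappier, \emph{Positivity of the exponent for stationary sequences of
matrices}, Lyapunov exponents, Lecture Notes in Math. \textbf{1186}, Springer,
1986.

\bibitem[MS20]{MS20}
T.~Marquis and M.~Sabok, \emph{Hyperfiniteness of boundary actions of hyperbolic
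groups}, Math. Ann. \textbf{377} (2020).

\bibitem[NV25]{NV25}
P.~Naryshkin and A.~Vaccaro, \emph{Hyperfiniteness and Borel asymptotic
dimension of boundary actions of hyperbolic groups}, Math. Ann. (2025).

\bibitem[N\v S16]{NS16}
B.~Nica and J.~\v Spakula, \emph{Strong hyperbolicity}, Groups Geom. Dyn.
\textbf{10} (2016).

\bibitem[Oya24]{Oya24}
K.~Oyakawa, \emph{Hyperfiniteness of boundary actions of acylindrically
hyperbolic groups}, Forum Math. Sigma \textbf{12} (2024).

\bibitem[Oza06]{Oza06}
N.~Ozawa, \emph{Boundary amenability of relatively hyperbolic groups}, Topology
Appl. \textbf{153} (2006).

\bibitem[Zim84]{Zim84}
R.~J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
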